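\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\vp{\varphi}
\def\ub{\mathbf{u}}
\def\vb{\mathbf{v}}
\def\jb{\mathbf{j}}
\def\nb{\mathbf{n}}
\def\Z{\mathbf{Z}}
\def\R{\mathbb{R}}
\def\M{\mathrm{M}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\def\btau{\boldsymbol{\tau}}
\def\dv{\operatorname{div}}
\newcommand{\wn}[1]{[\![#1]\!]}

\title{Uniqueness in 2D and non-uniqueness in 3D of weak solutions to a Cahn-Hilliard-Stokes-Darcy system in karstic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

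\begin{document}
\maketitle

\begin{abstract}
We decide whether finite energy weak solutions of the Cahn-Hilliard-Stokes-Darcy system with variable viscosity and mobility are unique. In 2D they are, without any additional regularity. In 3D they need not be: in every karstic domain there are smooth mobilities, uniformly as close to a constant as one wishes, for which one bounded initial datum produces two solutions. The example shows that the exponent $8/3$ in the known weak-strong uniqueness theorem is optimal. It also applies to the Cahn-Hilliard equation without flow.
\end{abstract}

\section{Introduction}

In a karst aquifer or a vuggy oil reservoir, a fluid mixture moves through open conduits and through the porous rock around them. Han, Sun and Wang \cite{HSW} proposed a diffuse-interface model for such flows. Han, Wang and Wu \cite{HWW} proved that it has global finite energy weak solutions, and that these coincide with a more regular solution as long as one exists. Here we ask whether the regular solution can be dispensed with. The answer depends on the dimension.

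Let $\Omega\subset\R^d$ ($d=2,3$) be a bounded domain of class $C^{2,1}$. It is divided into two disjoint connected Lipschitz domains, the conduit $\Omega_c$ and the matrix $\Omega_m$. We put $\Gamma_{cm}=\partial\Omega_c\cap\partial\Omega_m$ and $\Gamma_j=\partial\Omega_j\setminus\Gamma_{cm}$ for $j\in\{c,m\}$. The sets $\Gamma_{cm}$ and $\Gamma_m$ have positive measure, while $\Gamma_c$ may be empty. We write $\nb$ for the outer normal of $\Omega$, $\nb_{cm}$ for the normal on $\Gamma_{cm}$ directed into $\Omega_m$, and $\btau_1,\dots,\btau_{d-1}$ for an orthonormal tangent frame on $\Gamma_{cm}$. The subscripts $c$ and $m$ denote restrictions to the two parts.

\textbf{Governing PDE system}. The velocity $\ub$, the pressure $P$ and the phase function $\vp$ solve the Cahn-Hilliard-Stokes-Darcy (CHSD) system
\begin{align}
&\varpi\partial_t\ub_c=\dv\mathbb{T}+\mu\nabla\vp,\quad \dv\ub_c=0 &&\text{in }\Omega_c,\label{S1}\\
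&\nu(\vp)\kappa^{-1}\ub_m=-\nabla P_m+\mu\nabla\vp,\quad \dv\ub_m=0 &&\text{in }\Omega_m,\\
&\partial_t\vp+\ub\cdot\nabla\vp=\dv(\M(\vp)\nabla\mu),\quad \mu=-\Delta\vp+f(\vp) &&\text{in }\Omega.\label{S3}
\end{align}
Here $\varpi\ge0$, $\mathbb{T}=2\nu(\vp)\mathbb{D}(\ub_c)-P_c\mathbb{I}$, and $\mathbb{D}$ is the symmetric gradient. The functions $\nu$, $\M$, $\kappa$ are the viscosity, the mobility and the permeability, and $f=F'$ with $F(s)=(s^2-1)^2/(4\epsilon^2)$, $\epsilon>0$. The other physical constants of \cite{HWW} have been absorbed into the coefficients.

\textbf{Initial and boundary conditions}. We prescribe
\begin{align}
&\vp|_{t=0}=\vp_0,\qquad \varpi\ub_c|_{t=0}=\varpi\ub_0,\\
&\ub_c=\mathbf 0\ \text{ on }\Gamma_c,\qquad \ub_m\cdot\nb=0\ \text{ on }\Gamma_m,\qquad \partial_\nb\vp=\partial_\nb\mu=0\ \text{ on }\partial\Omega.
\end{align}

\textbf{Interface conditions on $\Gamma_{cm}$}. Posing \eqref{S3} in all of $\Omega$ includes the transmission conditions for $\vp$ and $\mu$. For the flow we require
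\begin{equation}\label{S6}
\ub_m\cdot\nb_{cm}=\ub_c\cdot\nb_{cm},\qquad -\nb_{cm}\cdot\mathbb{T}\nb_{cm}=P_m,\qquad
-\btau_i\cdot\mathbb{T}\nb_{cm}=\frac{\alpha\,\nu(\vp)}{\sqrt{d\kappa}}\,\btau_i\cdot\ub_c,
\end{equation}
where $\alpha\ge0$ is the Beavers-Joseph-Saffman-Jones constant.

The uniqueness theorem of \cite{HWW} assumes that one of the two solutions has its phase function in $L^{8/3}(0,T;H^3(\Omega))$, with the same time integrability for its velocity. The energy law provides only the exponent $2$. The result of \cite{HHWW}, for Navier-Stokes flow in the conduit, is also of weak-strong type.

More is known in a single planar domain. For the Cahn-Hilliard-Darcy system with constant mobility and permeability, uniqueness of weak solutions was proved by Giorgini, Grasselli and Wu \cite{GGW} (logarithmic potential, constant viscosity) and by Giorgini \cite{G} (polynomial potential, variable viscosity). Conti, Galimberti, Gatti and Giorgini \cite{CGGG} proved it for the Cahn-Hilliard equation with a non-degenerate $C^2$ mobility; see \cite{CW} for a coupling with the Navier-Stokes equations. In 3D, for the Cahn-Hilliard equation with variable mobility, Barrett and Blowey \cite{BB} obtained uniqueness under additional regularity assumptions. We know of no earlier proof or disproof of uniqueness in the 3D energy class, with or without flow.

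Our first result is that weak solutions of \eqref{S1}--\eqref{S6} are unique in 2D (Theorem \ref{thm2}). The permeability is only measurable and the interface is only Lipschitz, so we make no use of elliptic regularity for the flow. The div-curl inequality of Wente \cite{W} and Coifman, Lions, Meyer and Semmes \cite{CLMS} makes the coupling a bounded skew-symmetric form. We then estimate the difference of two solutions in $L^p$ in time, with $p$ slightly below $2$. This avoids the logarithmic loss caused by $H^1\not\subset L^\infty$. The perturbation argument that reaches $p\neq2$ goes back to Gr\"oger \cite{Gr}; see also \cite{DER}.

Our second result is that uniqueness fails in 3D (Theorem \ref{thm3}). We take a discretely self-similar solution of $\partial_t\Psi+\Delta^2\Psi=0$ that attains its maximum on a sequence of shrinking spheres, at times tending to zero. The mobility has a small, steep step just above this maximum. One solution stays below the step. The other crosses it near every sphere. Each crossing is amplified by the curvature of the sphere, and then lifts the solution over the step at the next larger sphere. As there is no first sphere, both solutions have the same initial value.

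Several ingredients have precedents for the Navier-Stokes equations. Scale-invariant data were proposed as a source of non-uniqueness by Jia and \v Sver\'ak \cite{JS}. A transfer from arbitrarily small scales to larger ones underlies the example of Coiculescu and Palasek \cite{CP}. Albritton, Bru\'e and Colombo \cite{ABC} moved a whole-space example into a bounded domain by a correction that vanishes at $t=0$. We use no result of these papers.

Section 2 contains the functional setting and the statements. Uniqueness in 2D is proved in Section 3, and the 3D example is constructed in Section 4.

\section{Preliminaries and Main Results}

\subsection{Assumptions and functional spaces}
We work under the following hypotheses.
\begin{itemize}
\item[(A1)] $\nu\in C^1(\R)$ lies between two positive constants and $\nu'$ is bounded.
\item[(A2)] $\M\in C^1(\R)$ lies between two positive constants and $\M'$ is bounded.
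\item[(A3)] $\kappa$ is measurable and lies between two positive constants, in $\Omega_m$ and on $\Gamma_{cm}$.
\item[(A4)] If $\varpi=\alpha=0$, then no nonzero rigid motion both vanishes on $\Gamma_c$ and is tangent to $\Gamma_{cm}$.
\end{itemize}
The first three are those of \cite{HWW}. The fourth is necessary for uniqueness, because such a rigid motion, extended by zero, solves the system with constant $\vp$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $(\cdot,\cdot)_c$, $(\cdot,\cdot)_m$ for the inner products on the two parts. Let $A$ be the Neumann realization of $-\Delta$ on functions of zero mean. Let $\cH^s$ be the associated Hilbert scale, with norms $\|\phi\|_s=\|A^{s/2}\phi\|$. Thus $\cH^3$ consists of the $\phi\in H^3(\Omega)$ with zero mean and $\partial_\nb\phi=0$. We also put
$$\|\phi\|_*=\|\phi\|_{L^\infty(\Omega)}+\|\nabla\phi\|.$$
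The velocity spaces are
\begin{align*}
\mathbf H_{c,\dv}&=\{\vb\in\mathbf H^1(\Omega_c):\ \dv\vb=0,\ \vb=\mathbf 0\text{ on }\Gamma_c\},\\
\Z&=\{\vb\in\mathbf L^2(\Omega):\ \vb_c\in\mathbf H_{c,\dv},\ (\vb,\nabla q)=0\ \text{ for all } q\in H^1(\Omega)\},
\end{align*}
with $\|\vb\|_\Z^2=\|\vb_c\|_{H^1(\Omega_c)}^2+\|\vb_m\|_{L^2(\Omega_m)}^2$. Solving a Neumann problem in $\Omega_m$ gives a bounded extension operator $\mathbf H_{c,\dv}\to\Z$. The closure of $\mathbf H_{c,\dv}$ in $\mathbf L^2(\Omega_c)$ is denoted by $\mathbf H_c$.

For $\vp\in H^2(\Omega)$ and $\ub,\vb\in\Z$ set
$$a_\vp(\ub,\vb)=2(\nu(\vp)\mathbb D\ub,\mathbb D\vb)_c+(\nu(\vp)\kappa^{-1}\ub,\vb)_m
+\sum_{i=1}^{d-1}\int_{\Gamma_{cm}}\frac{\alpha\,\nu(\vp)}{\sqrt{d\kappa}}(\ub_c\cdot\btau_i)(\vb_c\cdot\btau_i)\,dS.$$
These forms are uniformly bounded, and
\begin{equation}\label{aa}
a_\vp(\vb,\vb)+\varpi(\vb,\vb)_c\ge c\|\vb\|_\Z^2,\qquad
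|(a_{\vp_1}-a_{\vp_2})(\ub,\vb)|\le C\|\vp_1-\vp_2\|_{L^\infty}\|\ub\|_\Z\|\vb\|_\Z .
\end{equation}
By Korn's inequality and compactness, the first bound follows once we know that its left-hand side vanishes only for $\vb=\mathbf 0$. If it vanishes, then $\vb_m=\mathbf0$ and $\vb_c$ is a rigid motion tangent to $\Gamma_{cm}$. This motion is zero if $\varpi>0$ or $\alpha>0$, and (A4) covers the remaining case.

For $\vb\in\Z$, $g\in H^2(\Omega)$ and $h\in H^1(\Omega)$ let $b(\vb,g,h)=\int_\Omega(\vb\cdot\nabla g)h\,dx$. Since $(g-s)h\in H^1(\Omega)$ for every $s\in\R$, we have
\begin{equation}\label{b1}
|b(\vb,g,h)|=|((g-s)\vb,\nabla h)|\le\|g-s\|_{L^\infty}\|\vb\|\,\|\nabla h\|.
\end{equation}
Moreover,
\begin{equation}\label{b2}
|b(\vb,g,h)|\le C\|\vb\|\,\|\nabla g\|\,\|\nabla h\|\qquad\text{if }d=2.
\end{equation}
To see this, subtract the means of $g$ and $h$, extend both functions to $\R^2$, and extend $\vb$ by zero, which keeps it solenoidal. By \cite{CLMS}, the product of a solenoidal $L^2$ field and an $L^2$ gradient is bounded in the Hardy space by the product of their norms. The dual of the Hardy space is $BMO$, and $H^1(\R^2)\hookrightarrow BMO$.

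Fix a constant $s_0\in\R$. On $V=\cH^3\times\Z$, with elements $U=(\phi,\ub)$ and $\Xi=(\xi,\vb)$, define an inner product and an operator $B$ by
\begin{align*}
(U,\Xi)_V&=(\nabla A\phi,\nabla A\xi)+a_{s_0}(\ub,\vb)+\varpi(\ub,\vb)_c,\\
(BU,\Xi)_V&=(\phi,A\xi)+\varpi(\ub,\vb)_c .
\end{align*}
Then $B$ is bounded, self-adjoint and nonnegative, and
\begin{equation}\label{BU}
\|\phi\|_{-1}\le\|BU\|_V,\qquad |\varpi(\ub,\vb)_c|\le\|BU\|_V\|\Xi\|_V .
\end{equation}

\subsection{Two linear estimates}

\begin{lemma}\label{MR}
Let $B$ be any bounded, self-adjoint, nonnegative operator on $V$, and let $1<p<\infty$. For every $Y\in L^p(0,T;V)$ there is a unique $U\in L^p(0,T;V)$ with
\begin{equation}\label{lin}
(BU)'+U=Y,\qquad (BU)(0)=0 .
\end{equation}
It satisfies $\|U\|_{L^p(0,t;V)}\le c_p\|Y\|_{L^p(0,t;V)}$ for all $t\le T$. The constant $c_p$ depends only on $p$, and $c_p\to1$ as $p\to2$.
\end{lemma}
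\begin{proof}
On $\ker B$ the problem reads $U=Y$. On the spectral subspace of $B$ for $[1/n,\infty)$ it is a linear ODE. This proves uniqueness. On the sum of these two subspaces, the solution on $(0,t)$ is obtained by applying the Fourier multiplier $\mathfrak m(\tau)=(1+i\tau B)^{-1}$ to $Y\mathbf 1_{(0,t)}$. We have $\|\mathfrak m(\tau)\|\le1$ and $\|\tau\mathfrak m'(\tau)\|\le1$. By Mikhlin's theorem for Hilbert space valued functions \cite[Theorem 6.1.6]{BL}, all such multipliers are bounded on $L^p$ by a constant depending only on $p$. On $L^2$ the bound is $1$, so interpolation allows $c_p\to1$ as $p\to2$. It remains to let $n\to\infty$.
\end{proof}

\begin{lemma}\label{INT}
Let $\phi(0)=0$ and $\mathcal N_p=\|\phi\|_{L^p(0,T;\cH^3)}+\|\partial_t\phi\|_{L^p(0,T;\cH^{-1})}<\infty$. With constants independent of $T$,
\begin{align}
\|\phi(t)\|_*&\le C\mathcal N_p^{p/2}\|\phi(t)\|_3^{1-p/2} &&\text{if }d=2,\ 1<p<2,\label{i2}\\
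\|\phi(t)\|_*&\le C\mathcal N_4 &&\text{if }d=3,\ p=4.\label{i3}
\end{align}
If $d=3$, then every $\phi\in\cH^3$ also satisfies
\begin{equation}\label{i4}
\|\phi\|_*\le C\|\phi\|_{-1}^{3/8}\|\phi\|_3^{5/8}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi_j$ be the spectral component of $\phi$ for $2^j\le A^{1/2}<2^{j+1}$. It vanishes for $j$ below a fixed integer. Agmon's inequality gives $\|\phi\|_*\le C\sum_j2^{jd/2}\|\phi_j\|$. Inserting $\|\phi_j\|\le C\min\{2^j\|\phi\|_{-1},2^{-3j}\|\phi\|_3\}$ proves \eqref{i4}.

Next, extend $\phi$ by zero to $t<0$ and take $\tau=2^{-4j}$. Then
$$\|\phi_j(t)\|\le\int_{t-\tau}^t\big(\tau^{-1}\|\phi_j\|+\|\partial_t\phi_j\|\big)ds\le C2^{j(4/p-3)}\mathcal N_p .$$
For $d=3$ and $p=4$, summation gives \eqref{i3}. For $d=2$ we obtain
$$\|\phi(t)\|_*\le C\sum_j\min\big\{2^{j(4/p-2)}\mathcal N_p,\ 2^{-2j}\|\phi(t)\|_3\big\}.$$
Since $4/p-2>0$, splitting the sum where the two terms balance gives \eqref{i2}.
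\end{proof}

\subsection{Weak formulation and main results}
The energy and the dissipation are
$$\mathcal E=\frac\varpi2(\ub,\ub)_c+\int_\Omega\Big(\frac12|\nabla\vp|^2+F(\vp)\Big)dx,\qquad
\mathcal D=a_\vp(\ub,\ub)+(\M(\vp)\nabla\mu,\nabla\mu).$$

\begin{definition}\label{def}
Let $\vp_0\in H^1(\Omega)$ and $\ub_0\in\mathbf H_c$. A weak solution on $(0,T)$ is a pair $(\ub,\vp)$ with
\begin{align*}
&\ub\in L^2(0,T;\Z),\qquad \varpi\ub_c\in L^\infty(0,T;\mathbf H_c),\qquad \vp\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^3(\Omega)),\\
&\partial_\nb\vp=0,\qquad \mu=-\Delta\vp+f(\vp)\in L^2(0,T;H^1(\Omega)),
\end{align*}
such that, for all $\psi\in H^1(\Omega)$, $\vb\in\Z$ and almost all $t$,
\begin{align}
(\vp(t)-\vp_0,\psi)+\int_0^t\big[b(\ub,\vp,\psi)+(\M(\vp)\nabla\mu,\nabla\psi)\big]ds&=0,\label{w1}\\
\varpi(\ub(t)-\ub_0,\vb)_c+\int_0^t\big[a_\vp(\ub,\vb)-b(\vb,\vp,\mu)\big]ds&=0.\label{w2}
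\end{align}
It is a finite energy weak solution if $\mathcal E(t)+\int_s^t\mathcal D\le\mathcal E(s)$ for almost all $s$, including $s=0$, and all $t\in[s,T)$.
\end{definition}

\begin{remark}\label{rem}
This is \cite[Definition 2.1]{HWW} with the pressure eliminated, where $\partial_t\ub_c$ and $\ub_c|_{t=0}$ are understood in the dual of the test space $\mathbf H_{c,\dv}$. The pressure equation there says that $\ub\in\Z$. Since
$$(\nabla P_m,\vb)_m=-\int_{\Gamma_{cm}}P_m\,\vb_c\cdot\nb_{cm}\,dS\qquad\text{for }\vb\in\Z,$$
the Stokes and Darcy equations add up to \eqref{w2}. Conversely, test fields with $\vb_c=\mathbf 0$ show that $\mu\nabla\vp-\nu(\vp)\kappa^{-1}\ub_m=\nabla P_m$ for a unique $P_m$ of zero mean. Its time integrability follows as in \cite[Section 3.4]{HWW}, and the extension $\mathbf H_{c,\dv}\to\Z$ gives back the Stokes equation. By \cite[Theorem 2.1]{HWW}, a finite energy weak solution exists for all data as above and all $T>0$.
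\end{remark}

\begin{lemma}[Energy equality]\label{EE}
Let $(\ub,\vp)$ be a weak solution, and suppose that $d=2$ or that $\vp$ is bounded. Then $\vp\in C([0,T];H^1(\Omega))$, $\varpi\ub_c\in C([0,T];\mathbf H_c)$, and
\begin{equation}\label{ee}
\mathcal E(t)+\int_0^t\mathcal D\,ds=\mathcal E(0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{b2} or \eqref{b1}, $\partial_t\vp\in L^2(0,T;\cH^{-1})$ and $\varpi\partial_t\ub_c\in L^2(0,T;\mathbf H_{c,\dv}')$. Also $f(\vp)=\mu+\Delta\vp\in L^2(0,T;H^1(\Omega))$. The Lions-Magenes lemma gives the continuity. Together with the chain rule for $\int_\Omega F(\vp)\,dx$ (see \cite[Section 4]{HWW}), it gives $\mathcal E'=\langle\partial_t\vp,\mu\rangle+\langle\varpi\partial_t\ub_c,\ub_c\rangle$. By \eqref{w1}--\eqref{w2} this equals $-\mathcal D$.
\end{proof}

Our main results are the following.

\begin{theorem}[Uniqueness in 2D]\label{thm2}
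Let $d=2$, $\varpi\ge0$, and assume (A1)--(A4). For all $\vp_0\in H^1(\Omega)$, $\ub_0\in\mathbf H_c$ and $T>0$, the CHSD system has exactly one weak solution on $(0,T)$. It satisfies the energy equality \eqref{ee}.
\end{theorem}

\begin{theorem}[Non-uniqueness in 3D]\label{thm3}
Let $d=3$, $\varpi\ge0$, and assume (A1), (A3), (A4). Let $\M_0$ satisfy (A2), and let $s_0\in\R$ and $\delta_0>0$. There exist a function $\M_*$ satisfying (A2), a datum $\vp_0\in H^1(\Omega)\cap L^\infty(\Omega)$ that is smooth away from one interior point, and $\delta_1>0$, such that
$$\|\M_*-\M_0\|_{L^\infty(\R)}+\|\vp_0-s_0\|_*<\delta_0$$
and the following holds. Let $\M$ satisfy (A2) and $\|\M-\M_*\|_{C^1([s_0-\delta_0,s_0+\delta_0])}<\delta_1$. Then for every $T>0$ there are two finite energy weak solutions $(\ub^\pm,\vp^\pm)$ on $(0,T)$ with the data $\ub_0=\mathbf 0$ and $\vp_0$, and a time $T_*\in(0,T]$, such that
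\begin{itemize}
\item[(i)] $\limsup_{t\to0}\|\vp^+(t)-\vp^-(t)\|_{L^\infty(\Omega)}>0$;
\item[(ii)] on $[0,T_*]$ both solutions satisfy \eqref{ee} and $|\vp^\pm-s_0|\le\delta_0$;
\item[(iii)] $\ub^\pm\in L^4(0,T_*;\Z)$ and $\vp^\pm\in C([0,T_*];H^1(\Omega))\cap L^q(0,T_*;H^3(\Omega))$ for every $q<\frac83$.
\end{itemize}
\end{theorem}

\begin{corollary}[Cahn-Hilliard equation]\label{cor}
Let $d=3$ and let $F$ be any potential of class $C^3$ near $s_0$, for instance the logarithmic potential with $|s_0|<1$. Then the conclusion of Theorem \ref{thm3} holds, on a short interval $(0,T_*)$, for
$$\partial_t\vp=\dv(\M(\vp)\nabla\mu),\qquad \mu=-\Delta\vp+F'(\vp),\qquad \partial_\nb\vp=\partial_\nb\mu=0 .$$
\end{corollary}

\begin{remark}
The weak-strong uniqueness theorem \cite[Theorem 2.2]{HWW} requires one solution to lie in $L^{8/3}(0,T;\Z\times H^3(\Omega))$. By (iii), no smaller exponent suffices in 3D, even if it is imposed on both solutions. Corollary \ref{cor} shows that the uniqueness theorem of \cite{CGGG} does not extend to 3D. Convolving $\M_*$ with a narrow Gaussian shows that $\M$ can be real analytic.
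\end{remark}

\begin{remark}
The function $\M_*$ is close to $\M_0$ uniformly, but not in $C^1$. Theorem \ref{thm3} does not decide uniqueness for a prescribed mobility. In particular, we leave open the 3D CHSD system with constant mobility.
\end{remark}

\section{Uniqueness in Two Dimensions}

\subsection{The equation for a difference}
In this subsection $d=2$ or $3$. For two pairs $(\ub_i,\vp_i)$, with chemical potentials $\mu_i$ and with equal means of $\vp_i$, put
$$\phi=\vp_1-\vp_2,\qquad \ub=\ub_1-\ub_2,\qquad U=(\phi,\ub),\qquad g=f(\vp_1)-f(\vp_2).$$
Then $\mu_1-\mu_2=A\phi+g$. Since $g=\epsilon^{-2}(\vp_1^2+\vp_1\vp_2+\vp_2^2-1)\phi$, we have
\begin{equation}\label{g}
\|\nabla g\|\le C\big(1+\|\vp_1\|_*^2+\|\vp_2\|_*^2\big)\|\phi\|_* .
\end{equation}
Define a linear operator $\mathcal L$ on $V$, depending on $\vp_1$, and an element $\mathcal R\in V$ by
\begin{align}
(\mathcal LU,\Xi)_V={}&(\M(\vp_1)\nabla A\phi,\nabla A\xi)+a_{\vp_1}(\ub,\vb)+\varpi(\ub,\vb)_c\nonumber\\
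&+b(\ub,\vp_1,A\xi)-b(\vb,\vp_1,A\phi),\label{L}\\
(\mathcal R,\Xi)_V={}&-\big((\M(\vp_1)-\M(\vp_2))\nabla\mu_2+\M(\vp_1)\nabla g,\nabla A\xi\big)-(a_{\vp_1}-a_{\vp_2})(\ub_2,\vb)\nonumber\\
&-b(\ub_2,\phi,A\xi)+b(\vb,\phi,\mu_2)+b(\vb,\vp_1,g)+\varpi(\ub,\vb)_c .\label{R}
\end{align}
Suppose that both pairs are weak solutions with the same data. Their means agree, by \eqref{w1} with $\psi=1$. Adding \eqref{w1} with $\psi=A\xi$ to \eqref{w2}, and taking the difference of the two resulting identities, we find
\begin{equation}\label{diff}
(BU)'+\mathcal LU=\mathcal R,\qquad (BU)(0)=0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm2}}
In view of Remark \ref{rem} and Lemma \ref{EE}, we only need to show that $U=0$. We have $U\in L^2(0,T;V)$. By \eqref{w1}--\eqref{w2} and \eqref{b2}, also $(BU)'\in L^2(0,T;V)$.

\textbf{Step 1. An estimate with $p<2$.}
By \eqref{b2} and $\vp_1\in L^\infty(0,T;H^1(\Omega))$, there is $\lambda_1$ with $\|\mathcal L(t)\|\le\lambda_1$ for almost all $t$. The last two terms of \eqref{L} cancel when $\Xi=U$. Hence \eqref{aa} gives $(\mathcal L\Xi,\Xi)_V\ge\lambda_0\|\Xi\|_V^2$ for some $\lambda_0>0$. With $\vartheta=\lambda_0/\lambda_1^2$ we obtain
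$$\|\mathrm{Id}-\vartheta\mathcal L(t)\|\le k:=(1-\lambda_0^2/\lambda_1^2)^{1/2}<1 .$$
Choose $p\in(1,2)$ with $c_pk<1$, and write \eqref{diff} as
$$(\vartheta BU)'+U=\vartheta\mathcal R+(\mathrm{Id}-\vartheta\mathcal L)U .$$
Apply Lemma \ref{MR} to the operator $\vartheta B$ and absorb the last term. Using \eqref{diff} once more, we get
\begin{equation}\label{Lp}
\mathcal N(\tau):=\|U\|_{L^p(0,\tau;V)}+\|(BU)'\|_{L^p(0,\tau;V)}\le C\|\mathcal R\|_{L^p(0,\tau;V)},
\end{equation}
with $C$ independent of $\tau\le T$.

\textbf{Step 2. The remainder.}
From \eqref{aa}, \eqref{b2}, \eqref{BU} and \eqref{g},
$$\|\mathcal R\|_V\le Ch\|\phi\|_*+\|BU\|_V,\qquad h=1+\|\ub_2\|_\Z+\|\nabla\mu_2\|+\|\vp_1\|_*^2+\|\vp_2\|_*^2 .$$
Agmon's inequality $\|\vp_i\|_{L^\infty}^2\le C\|\vp_i\|\,\|\vp_i\|_{H^2}$ shows that $h\in L^2(0,T)$. By \eqref{BU}, \eqref{i2} and H\"older's inequality,
$$\big\|\,h\|\phi\|_*\big\|_{L^p(0,\tau)}\le C\mathcal N(\tau)^{p/2}\,\|h\|_{L^2(0,\tau)}\,\|\phi\|_{L^p(0,\tau;\cH^3)}^{1-p/2}\le C\|h\|_{L^2(0,\tau)}\,\mathcal N(\tau).$$
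Also $\|BU\|_{L^p(0,\tau;V)}\le\tau\mathcal N(\tau)$. Thus \eqref{Lp} yields
$$\mathcal N(\tau)\le C\big(\|h\|_{L^2(0,\tau)}+\tau\big)\mathcal N(\tau).$$
So $U=0$ on $(0,\tau)$ for small $\tau$, and $(BU)(\tau)=0$ by continuity. The argument can be restarted at $\tau$ with the same constant. Since $h\in L^2(0,T)$, finitely many steps cover $(0,T)$. \qed

\section{Non-uniqueness in Three Dimensions}
We first construct a solution of the linear equation with suitable maxima. Near it we find two radial solutions of the Cahn-Hilliard equation in $\R^3$. We then correct them to solutions of the CHSD system in $\Omega$.

\subsection{A discretely self-similar profile}
Let $G_t$ and $K_t$ be the kernels of $e^{-t\Delta^2}$ on $\R^3$ and on $\R$. Thus
$$G_t(x)=t^{-3/4}G_1(t^{-1/4}x),\qquad K_t(x)=t^{-1/4}K(t^{-1/4}x),\qquad K(x)=\frac1{2\pi}\int_\R e^{-\xi^4}\cos(x\xi)\,d\xi .$$
The functions $G_1$, $K$ and all their derivatives are $O(\exp(-c|x|^{4/3}))$; see \cite{E}. Note that $K(0)>0$ and $K'(0)=0$. For $z=(x,t)$ we write $r=|x|$, $\mathbf e_r=x/r$ and $\langle z\rangle=r+t^{1/4}$. Radial functions are regarded as functions of $(r,t)$.

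The Duhamel solution of $\partial_tw+\Delta^2w=\dv\jb$, $w(0)=0$, is
$$\cW\jb(t)=\dv\int_0^tG_{t-s}*\jb(s)\,ds .$$
If $\jb=j(r,t)\mathbf e_r$, the odd extension of $rw$ solves $(\partial_t+\partial_r^4)(rw)=r^{-1}\partial_r(r^2j)$. An integration by parts gives
\begin{align}
\cW\jb(r,t)&=\int_0^t\!\!\int_0^\infty H(r,\rho,t-s)\,j(\rho,s)\,d\rho\,ds,\label{W}\\
rH(r,\rho,\tau)&=K_\tau(r-\rho)-K_\tau(r+\rho)+\rho K_\tau'(r-\rho)+\rho K_\tau'(r+\rho).\label{H}
\end{align}
By Taylor's formula, locally uniformly in $r,\tau>0$,
\begin{equation}\label{Hfar}
H(r,\rho,\tau)=\frac{2\rho^3}{3r}K_\tau'''(r)+O(\rho^5)\qquad\text{as }\rho\to0 .
\end{equation}
Given $\Lambda>1$ and a set $\Sigma$ in the $(r,t)$ plane, we put $\Sigma_k=\{(\Lambda^{-k}r,\Lambda^{-4k}t):(r,t)\in\Sigma\}$.

\begin{lemma}\label{prof}
There exist constants $R,J,c,C>0$, $\Lambda\ge2$, $0<\sigma<\frac12\min\{1,R\}$, and a radial function $\Psi_0\in C^\infty(\R^3\setminus\{0\})$ that vanishes near some sphere centred at $0$ and satisfies $\Psi_0(\Lambda x)=\Psi_0(x)$, with the following properties. Put
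$$\Psi(t)=G_t*\Psi_0,\qquad D(r,t)=\max\{|r-R|,|t-1|\},\qquad \cO=\{D\le\sigma\}.$$
\begin{itemize}
\item[(i)] $cD^2\le1-\Psi\le CD^2$ in $\cO$, and $\Psi\le1-c$ outside $\bigcup_{k\in\mathbb Z}\cO_k$.
\item[(ii)] $\partial_r\Delta\Psi(R,1)=-J$.
\item[(iii)] $c\rho^3\le H(r,\rho,t-s)\le C\rho^3$ whenever $(r,t)\in\cO$, $(\rho,s)\in\cO_k$ and $k\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
We say that a function \emph{peaks} at an interior point $z$ if its value at $z$ is positive, its Hessian at $z$ is negative definite, and its supremum outside any neighbourhood of $z$ is smaller than its value at $z$. After a perturbation that is small uniformly, and small in $C^2$ near $z$, the function peaks at a nearby point.

\textbf{Step 1. Signs of the kernel.}
The function $K$ is even and analytic, and $\int_\R K(x)\cosh(\lambda x)\,dx=e^{-\lambda^4}$. If $K$ were nonnegative on a half-line, this integral would tend to $+\infty$ with $\lambda$. Hence $K$ is negative at arbitrarily large points, and in particular $\|K\|_{L^1}>1$. Moreover, $K'''$ is positive at arbitrarily large points. Otherwise three integrations from $+\infty$ would give $K\ge0$ on a half-line.

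\textbf{Step 2. A peak in one dimension.}
Let $\mathcal G$ be the space of functions $g(\cdot,t)=K_t*g_0$ on $\R\times[0,\infty)$ with $g_0\in C_c^\infty(\R)$. Each of them satisfies
\begin{equation}\label{gdec}
|\partial_x^ng(x,t)|\le C_n(1+|x|+t^{1/4})^{-1-n}.
\end{equation}
Cutting off initial values shows that every polynomial solution of $\partial_tg+\partial_x^4g=0$ is a $C^\infty_{\rm loc}$ limit of elements of $\mathcal G$.

Since $\|K\|_{L^1}>1$, there is $g\in\mathcal G$ with $|g_0|\le1$ and $g(0,1)>1$. Choose a compact rectangle $Q\subset\{t>0\}$ such that the supremum of $g$ outside the interior of $Q$ is less than $\max g$. By approximating the diffeomorphism $(x,t)\mapsto(x,x^4-24t)$, we find $h\in\mathcal G\times\mathcal G$ that is a coordinate system near $Q$.

Consider $g+a\cdot h$ for $a\in\R^2$. Apply Sard's theorem to $\nabla(g\circ h^{-1})$. It shows that, for almost every $a$, all critical points of $g+a\cdot h$ in $Q$ are nondegenerate. The convex function $a\mapsto\max_Q(g+a\cdot h)$ is differentiable almost everywhere, and $h(z)$ is a subgradient for each maximum point $z$. So the maximum point is unique for almost every $a$. Replacing $g$ by $g+a\cdot h$ with a suitable small $a$, we may assume that $g$ peaks at a point $z_*=(x_*,t_*)$.

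The polynomial solutions $x-x_*$, $(x-x_*)^4-24t$ and $(x-x_*)^3$ show that the linear map $\tilde g\mapsto(\partial_x\tilde g,\partial_t\tilde g,\partial_x^3\tilde g)(z_*)$ from $\mathcal G$ to $\R^3$ is onto. Adding a small multiple of a preimage of $(0,0,1)$, we arrange that $\partial_x^3g(z_*)\ne0$ without moving the peak. After a translation, a parabolic dilation and possibly a reflection, $g$ peaks at $(0,1)$ and $\partial_x^3g(0,1)<0$.

\textbf{Step 3. A peak on a sphere.}
For large $L$, the function
$$\psi_L(r,t)=\frac Lr\big[g(r-L,t)-g(-r-L,t)\big]$$
is a radial solution of $\partial_t\psi+\Delta^2\psi=0$ with initial value in $C_c^\infty(\R^3\setminus\{0\})$. We have $|\psi_L(r,t)-g(r-L,t)|\le C/L$ for all $r,t\ge0$. For $r\ge L/2$ this follows from \eqref{gdec} with $n=0$. For $r\le L/2$ we also use the mean value theorem and \eqref{gdec} with $n=1$. Furthermore, $\psi_L(L+\cdot,\cdot)\to g$ in $C^3$ near $(0,1)$.

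Therefore $\psi_L$ peaks at a point $(R_L,T_L)=(L,1)+o(1)$, and $\partial_r\Delta\psi_L<0$ there. Being the unique maximum point, it depends continuously on $L$. So $R_LT_L^{-1/4}$ takes all large values, and by Step 1 we can fix $L$ with $K'''(R_LT_L^{-1/4})>0$. A parabolic dilation gives a solution $\psi$ that peaks at a point $(R',1)$, with $K'''(R')>0$ and $\partial_r\Delta\psi(R',1)<0$.

\textbf{Step 4. Summation over scales.}
The function $\psi$ is smooth up to $t=0$ and vanishes at the origin of space-time. Together with the kernel bounds, this gives
$$\langle z\rangle^{n+4i}|\nabla^n\partial_t^i\psi(z)|\le C_{n,i}\min\{\langle z\rangle,\langle z\rangle^{-1}\}.$$
Put $\Psi(x,t)=\sum_{k\in\mathbb Z}\psi(\Lambda^kx,\Lambda^{4k}t)$. For large $\Lambda$ the initial values of the summands are supported in disjoint annuli. The function $\Psi$ is invariant under $(x,t)\mapsto(\Lambda x,\Lambda^4t)$. On the compact fundamental region $\Lambda^{-1/2}\le\langle z\rangle\le\Lambda^{1/2}$ we have $\Psi-\psi=O(\Lambda^{-1/2})$, and the same holds in $C^3$ near $(R',1)$.

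Hence, for large $\Lambda$, the restriction of $\Psi$ to this region peaks near $(R',1)$, and $\partial_r\Delta\Psi<0$ at the peak. After a dilation close to the identity and multiplication by a positive constant, the peak is at $(R,1)$ and has height $1$. This gives (ii), and (i) for small $\sigma$. In (iii) we have $\rho\le2R/\Lambda$ and $s\le2\Lambda^{-4}$, and $R\to R'$ as $\Lambda\to\infty$. So (iii) follows from \eqref{Hfar} and $K'''(R')>0$, if $\Lambda$ is large and $\sigma$ is small.
\end{proof}

\subsection{Two radial solutions in the whole space}
Fix $r_0\in(0,1]$ such that $\Psi_0=0$ near $\{r=r_0\}$. By self-similarity, $r_0$ can be arbitrarily small. Put
$$\widehat\Psi_0=\Psi_0\mathbf 1_{\{r<r_0\}},\qquad \widehat\Psi(t)=G_t*\widehat\Psi_0,\qquad L_0=\|G_1\|_{L^1}\|\Psi_0\|_{L^\infty}+3,\qquad I=[-L_0,L_0].$$
We have $|\nabla^n\widehat\Psi_0|\le C_nr^{-n}$. In particular $\widehat\Psi_0\in H^1(\R^3)$; the analogous statement fails in 2D.

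Let $\gamma=1/20$. For $z=(x,t)$ let $Q_z=\{y:|y-x|<t^{1/4}\}\times(t/2,t]$. We denote by $[\,\cdot\,]_{\gamma,z}$ and $[\,\cdot\,]_{1,z}$ the H\"older and Lipschitz seminorms on $Q_z$ for the distance $|y-y'|+|s-s'|^{1/4}$. Set
$$|g|_z=\sup_{Q_z}|g|+t^{\gamma/4}[g]_{\gamma,z},\qquad E(z)=\frac{(r-r_0)_+}{t^{1/4}},\qquad \omega(z)=\frac{t^{1/2}}{\langle z\rangle^2}\,e^{-E(z)} .$$
For $0<T_0\le1$, let $X$ be the space of vector fields on $\R^3\times(0,T_0]$ with
$$\|\jb\|_X=\sup_z\ t^{3/4}\omega(z)^{-1}|\jb|_z<\infty .$$

\begin{lemma}\label{sch}
For $0\le n\le3$ and $0<t\le T_0$, with $C$ independent of $T_0$,
\begin{align}
|\nabla^n\cW\jb|_z&\le Ct^{-n/4}\omega(z)\|\jb\|_X, & t^{1/4}[\cW\jb]_{1,z}&\le C\|\jb\|_X,\label{s1}\\
|\nabla^n\widehat\Psi|_z&\le C\langle z\rangle^{-n}e^{-2E(z)}, & t^{1/4}[\widehat\Psi]_{1,z}&\le C.\label{s2}
\end{align}
\end{lemma}
\begin{proof}
For $s\le t$ we have $\omega(y,s)\le\omega(y,t)\le\omega(x,t)\exp(3|x-y|t^{-1/4})$. Hence $\mathbf w=\int_0^tG_{t-s}*\jb(s)\,ds$ satisfies
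$$|\mathbf w(z)|\le C\omega(z)\|\jb\|_X\int_0^ts^{-3/4}ds\le Ct^{1/4}\omega(z)\|\jb\|_X .$$
Let $Q=\{|y|<1\}\times(\frac12,1]$ and $Q'=\{|y|<2\}\times(\frac14,1]$. The interior Schauder estimate \cite{E,So} reads
$$\|v\|_{C^{4+\gamma,1+\gamma/4}(Q)}\le C\big(\|v\|_{L^\infty(Q')}+\|\partial_tv+\Delta^2v\|_{C^{\gamma,\gamma/4}(Q')}\big).$$
Apply it to $v(y,s)=\mathbf w(x+t^{1/4}y,ts)$. The right-hand side is at most $Ct^{1/4}\omega(z)\|\jb\|_X$. Since $\cW\jb=\dv\mathbf w$, we obtain \eqref{s1}.

For \eqref{s2} it suffices to prove $|\nabla^n\widehat\Psi(z)|\le C_n\langle z\rangle^{-n}e^{-2E(z)}$ for all $n$, because $\partial_t\widehat\Psi=-\Delta^2\widehat\Psi$. If $r\le t^{1/4}$, put all derivatives on the kernel. Otherwise, use a smooth cutoff to split $\widehat\Psi_0$ into a part supported in $\{|y-x|\le r/2\}$ and a part supported in $\{|y-x|\ge r/4\}$. Put the derivatives on the datum in the first part and on the kernel in the second. Both contributions are $O(r^{-n})$. In all these integrals $|x-y|\ge E(z)t^{1/4}$, so the decay of the kernel also supplies the factor $e^{-2E(z)}$.
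\end{proof}

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $\eta>0$, the step in the mobility will be
$$m_\eta(y)=\eta\,\chi\big(\eta^{-10}(y-1)\big).$$

\begin{proposition}\label{two}
There is $\eta_0\in(0,1)$ with the following property. Let $0<\eta\le\eta_0$ and $m,\beta\in C^1(I)$, with $\|m-m_\eta\|_{C^1(I)}\le\eta^{13}$. Then there exist $T_0>0$ and radial fields $\jb^\pm\in X$ such that the functions $\Phi^\pm=\widehat\Psi+\cW\jb^\pm$ satisfy $|\Phi^\pm|\le L_0-2$ and solve
\begin{equation}\label{CH}
\partial_t\Phi=\dv\mathbf q,\qquad \mathbf q=(1+m(\Phi))\big(-\nabla\Delta\Phi+\beta(\Phi)\nabla\Phi\big)
\end{equation}
in the sense of distributions on $\R^3\times(0,T_0)$. Moreover,
\begin{equation}\label{sep}
\Phi^-\le1+\eta^{10}\ \text{ everywhere},\qquad \Phi^+(\Lambda^{-k}R,\Lambda^{-4k})\ge1+2\eta^{10}\ \text{ for all large }k .
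\end{equation}
\end{proposition}
\begin{proof}
We choose, in this order, $\lambda\ge1$ large, $\theta\le\frac12$ small, $\eta$ small, and an integer $k_0$ large. Only $k_0$ depends on $\beta$. The constants $c$, $C$ below are independent of these four parameters. Put $T_0=2\Lambda^{-4k_0}$, $\ell=\lambda\eta^4$, and
$$N=\{D\le\ell\},\qquad S=\big\{(r,t):\ 0\le t-1\le\theta^4\eta^4,\ |r-R|\le\theta\eta(t-1)^{3/4}\big\}.$$
Then $N\subset\cO$ and $S\subset\{D\le\ell/2\}$. We will use that
\begin{equation}\label{S}
|S|=\tfrac87\theta^8\eta^8,\qquad D^2\le\theta^2\eta^2(t-1)^{3/2}\ \text{ on }S .
\end{equation}
The datum $\widehat\Psi_0$ equals $\Psi_0$ near $\{r\le r_0\}$ and vanishes near $\{r\ge r_0\}$. For large $k_0$ and $t\le T_0$ we therefore have
\begin{equation}\label{trunc}
|\widehat\Psi-\Psi|+|\nabla\Delta(\widehat\Psi-\Psi)|\le\eta^{12}\ \text{ for }r\le r_0,\qquad |\widehat\Psi|\le\eta^{12}\ \text{ for }r\ge r_0 .
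\end{equation}
We may also assume that $\cO_k\subset\{r<r_0\}$ for $k\ge k_0$.

Consider pairs of radial fields $(\jb_0,\jb_1)$, with $\jb_0=j_0\mathbf e_r$, such that
\begin{equation}\label{ball}
\|\jb_0\|_X\le\eta^{1/4},\qquad \|\jb_1\|_X\le\eta^{12}.
\end{equation}
Let $\mathcal C^-$ be the set of those with $j_0=0$. Let $\mathcal C^+$ be the set of those with
\begin{equation}\label{order}
\tfrac12J\eta\sum_{k\ge k_0}\Lambda^{3k}\mathbf 1_{S_k}\ \le\ j_0\ \le\ 2J\eta\sum_{k\ge k_0}\Lambda^{3k}\mathbf 1_{N_k}.
\end{equation}
The set $\mathcal C^+$ is not empty. Indeed, take $j_0=J\eta\sum_{k\ge k_0}\Lambda^{3k}\zeta_0(\Lambda^kr,\Lambda^{4k}t)$ with $\zeta_0=\min\{1,(2-2D/\ell)_+\}$. Then $\|\jb_0\|_X\le C\eta\ell^{-\gamma}\le C\eta^{4/5}$.

Given a pair satisfying \eqref{ball}, put $\Phi=\widehat\Psi+\cW(\jb_0+\jb_1)$. By \eqref{s1}, $|\Phi|\le L_0-2$. Define $\mathcal T(\jb_0,\jb_1)=(\jb_0',\jb_1')$ by
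$$\jb_0'=-m_\eta(\Phi)\nabla\Delta\Phi,\qquad \jb_1'=-(m-m_\eta)(\Phi)\nabla\Delta\Phi+(1+m(\Phi))\beta(\Phi)\nabla\Phi .$$
A fixed point of $\mathcal T$ gives a solution of \eqref{CH}. We show that $\mathcal T$ maps each of the sets $\mathcal C^\pm$ into itself.

\textbf{Step 1. The bounds \eqref{ball} are preserved.}
Lemma \ref{sch} and the inequality $\langle z\rangle\le2+E(z)$ give
$$\|\nabla\Delta\Phi\|_X\le C,\qquad \|\nabla\Phi\|_X\le CT_0^{1/4},\qquad t^{1/4}[\Phi]_{1,z}\le C .$$
Because $\gamma=1/20$,
$$|m_\eta(y)-m_\eta(y')|\le C\eta\min\{1,\eta^{-10}|y-y'|\}\le C\eta^{1/2}|y-y'|^\gamma .$$
Thus $|m_\eta(\Phi)|_z\le C\eta^{1/2}$. Since $|gh|_z\le|g|_z|h|_z$, we get
$$\|\jb_0'\|_X\le C\eta^{1/2}\le\eta^{1/4},\qquad \|\jb_1'\|_X\le C\eta^{13}+C\|\beta\|_{C^1(I)}T_0^{1/4}\le\eta^{12}.$$
On $\mathcal C^-$, \eqref{trunc} and $\Psi\le1$ give $\Phi\le1+C\eta^{12}\le1+\eta^{10}$. Hence $\jb_0'=\mathbf 0$, and $\mathcal C^-$ is invariant. In Steps 2 and 3 the pair belongs to $\mathcal C^+$.

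\textbf{Step 2. $\Phi<1$ outside $\bigcup_kN_k$.}
Outside $\bigcup_k\cO_k$ this follows from Lemma \ref{prof}(i), \eqref{trunc} and $|\Phi-\widehat\Psi|\le C\eta^{1/4}$.

To study $\cO_k$, we replace $\Phi$ by $\Phi(\Lambda^{-k}x,\Lambda^{-4k}t)$ and $\jb_0$ by $\Lambda^{-3k}\jb_0(\Lambda^{-k}x,\Lambda^{-4k}t)$. This commutes with $\cW$, leaves $\Psi$ unchanged and shifts the index in \eqref{order}. So we may work in $\cO$. The sets $N_n$ with $n<0$ lie at later times and do not contribute to \eqref{W}. Hence
\begin{equation}\label{dec}
\Phi=\Psi+w_{\rm new}+w_{\rm old}+O(\eta^{12})\qquad\text{in }\cO,
\end{equation}
where $w_{\rm new}$ and $w_{\rm old}$ are the contributions to $\cW\jb_0$ of $N$ and of $\bigcup_{n\ge1}N_n$, respectively.

By Lemma \ref{prof}(iii), every $N_n$ with $n\ge1$ contributes a nonnegative amount. We have $|N_n|=4\Lambda^{-5n}\ell^2$ and $|S_1|=\Lambda^{-5}|S|$. So \eqref{order} and \eqref{S} give
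\begin{equation}\label{old}
c\,\theta^8\eta^9\le w_{\rm old}\le C\eta\ell^2\qquad\text{in }\cO .
\end{equation}
Now let $(r,t),(\rho,s)\in\cO$ and $\tau=t-s\in(0,1]$. Since $K'(0)=0$, we have $|K_\tau(y)-K_\tau(0)|+|K_\tau'(y)|\le C|y|\tau^{-3/4}$. Since also $r+\rho\ge R$, formula \eqref{H} yields
\begin{equation}\label{Hnear}
\big|rH(r,\rho,\tau)-K(0)\tau^{-1/4}\big|\le C+C|r-\rho|\tau^{-3/4}.
\end{equation}
At a point of $\cO\setminus N$ we have $D>\ell$, and $|r-\rho|\le2D$ for $(\rho,s)\in N$. Integrating \eqref{Hnear} over $N$, we find
$$|w_{\rm new}|\le C\eta\ell\big(\ell^{3/4}+D\ell^{1/4}\big)\le C\eta\ell^{-1/4}D^2=C\lambda^{-1/4}D^2 .$$
The last two terms of \eqref{dec} are at most $C\eta D^2$. By Lemma \ref{prof}(i),
$$\Phi\le1-\big(c-C\lambda^{-1/4}-C\eta\big)D^2<1,$$
once $\lambda$ is large and $\eta$ is small.

\textbf{Step 3. $\Phi\ge1+2\eta^{10}$ on every $S_k$.}
We rescale as before. Let $(r,t)\in S$ and $(\rho,s)\in N$ with $\tau=t-s>0$. Then $|r-\rho|\le2\ell$ and $\tau\le2\ell$. For small $\eta$, the right-hand side of \eqref{Hnear} is at most $\frac12K(0)\tau^{-1/4}$ unless $\tau\le C\ell^2$. Therefore
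$$H(r,\rho,\tau)\ge c\tau^{-1/4}-C\ell\tau^{-3/4}\mathbf 1_{\{\tau\le C\ell^2\}} .$$
We use the lower bound in \eqref{order} against the first term and the upper bound against the second. This gives
$$w_{\rm new}\ge c\,\theta\eta^2\int_1^t(t-s)^{-1/4}(s-1)^{3/4}ds-C\eta\ell^{5/2}\ge c\,\theta\eta^2(t-1)^{3/2}-C\lambda^{5/2}\eta^{11}.$$
By Lemma \ref{prof}(i), \eqref{S}, \eqref{dec} and \eqref{old},
$$\Phi\ge1+(c\theta-C\theta^2)\eta^2(t-1)^{3/2}+c\,\theta^8\eta^9-C\lambda^{5/2}\eta^{11}\qquad\text{on }S .$$
Fix $\theta$ so that $c\theta\ge C\theta^2$. For small $\eta$ the right-hand side is then at least $1+2\eta^{10}$.

\textbf{Step 4. The fixed points.}
By Lemma \ref{prof}(ii), \eqref{s1} and \eqref{trunc},
$$-\Lambda^{-3k}\partial_r\Delta\Phi=J+O(\ell+\eta^{1/4})\in[J/2,2J]\qquad\text{on }N_k .$$
The function $m_\eta(\Phi)$ takes values in $[0,\eta]$. It vanishes outside $\bigcup_kN_k$ by Step 2, and equals $\eta$ on $\bigcup_kS_k$ by Step 3. Hence $\jb_0'$ satisfies \eqref{order}, and $\mathcal C^+$ is invariant.

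Give $\mathcal C^\pm$ the topology of locally uniform convergence on $\R^3\times(0,T_0]$. Both sets are convex, and they are compact by the Arzel\`a-Ascoli theorem. If a sequence of pairs converges, the corresponding functions $\Phi$ converge pointwise by dominated convergence. By Lemma \ref{sch}, their space derivatives up to order three then converge locally uniformly. So $\mathcal T$ is continuous. The Schauder-Tychonoff theorem gives a fixed point in each set, and we put $\jb^\pm=\jb_0+\jb_1$. Since $(R,1)\in S$, Steps 1 and 3 give \eqref{sep}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
We may assume that $\M_0(s_0)=1$. This is achieved by rescaling time and velocity, which only multiplies $\varpi$, $\nu$ and $\M$ by constants. We place the origin in $\Omega$ and choose $r_0$ with $\{r\le3r_0\}\subset\Omega$.

Let $\chi_1\in C_c^\infty(\R;[0,1])$ equal $1$ on $I$. For small $\eta,\delta>0$, to be fixed in Step 3, put
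$$\vp_0=s_0+\delta\widehat\Psi_0,\qquad \M_*(s_0+\delta y)=\chi_1(y)\big(1+m_\eta(y)\big)+\big(1-\chi_1(y)\big)\M_0(s_0+\delta y).$$
Then $\M_*$ satisfies (A2), and $\|\M_*-\M_0\|_{L^\infty}+\|\vp_0-s_0\|_*\le\eta+C\delta$. We require this number and $L_0\delta$ to be less than $\delta_0$.

Let $\delta_1$ be small in terms of $\eta$, and let $\M$ be as in the theorem. Then Proposition \ref{two} applies to
$$m(y)=\M(s_0+\delta y)-1,\qquad \beta(y)=f'(s_0+\delta y).$$
Equation \eqref{CH} says that $s_0+\delta\Phi^\pm$ solve \eqref{S3} in $\R^3$ with $\ub=\mathbf 0$. Let $\Phi$ be either of $\Phi^\pm$.

\textbf{Step 1. An approximate solution in $\Omega$.}
Choose radial functions $\zeta,\zeta_1\in C_c^\infty(\{r<3r_0\})$ with $0\le\zeta\le1$ and $\int\zeta_1\,dx=1$, such that $\zeta=1$ and $\zeta_1=0$ for $r\le2r_0$. Set
$$\tilde\vp=s_0+\delta\big(\zeta\Phi+y(t)\zeta_1\big),\qquad y(t)=\int\big(\widehat\Psi_0-\zeta\Phi(t)\big)dx,\qquad \tilde\mu=-\Delta\tilde\vp+f(\tilde\vp).$$
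Then $\tilde\vp$ has the same mean as $\vp_0$ and is constant near $\partial\Omega$.

Since $\|\omega(\cdot,t)\|_{L^2(\R^3)}\le Ct^{3/8}$, Lemma \ref{sch} gives
$$\|\Phi(t)-\widehat\Psi(t)\|_{H^1(\R^3)}\le Ct^{1/8},\qquad \|\Phi(t)\|_{H^3(\Omega)}\le Ct^{-3/8}.$$
Thus $\Phi(t)\to\widehat\Psi_0$ in $H^1$ as $t\to0$, so that $y(0)=0$. Also $y'=\int\mathbf q\cdot\nabla\zeta\,dx$. By the same lemma, $\Phi$ and its space derivatives up to order three are $O(e^{-ct^{-1/4}})$ on the shell $2r_0\le r\le3r_0$. Hence so are $y$ and $y'$. It follows that $\tilde\vp(t)\to\vp_0$ in $H^1(\Omega)$ and that, for small $t$,
\begin{equation}\label{app}
|\tilde\vp-s_0|\le(L_0-1)\delta,\qquad \|\tilde\vp\|_*\le C,\qquad \|\tilde\vp\|_{H^3(\Omega)}+\|\nabla\tilde\mu\|\le Ct^{-3/8}.
\end{equation}
Define the residual $e(t)\in(H^1(\Omega))'$ by
\begin{align*}
\langle e,\psi\rangle&=\frac d{dt}(\tilde\vp,\psi)+(\M(\tilde\vp)\nabla\tilde\mu,\nabla\psi)\\
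&=\big(\M(\tilde\vp)\nabla\tilde\mu-\delta\zeta\mathbf q,\nabla\psi\big)+\delta\big(y'\zeta_1-\mathbf q\cdot\nabla\zeta,\psi\big).
\end{align*}
Both integrands in the last line vanish outside the shell. The field $\tilde\mu\nabla\tilde\vp$ is radial, continuous and compactly supported in $\Omega$, so it is a gradient. Therefore
\begin{equation}\label{res}
\|e(t)\|_{(H^1)'}\le Ce^{-ct^{-1/4}},\qquad b(\vb,\tilde\vp,\tilde\mu)=0\ \text{ for all }\vb\in\Z .
\end{equation}

\textbf{Step 2. The equation for the correction.}
We seek a solution $(\ub,\vp)$ with $\vp=\tilde\vp+\phi$ and $U=(\phi,\ub)$ taking values in $V$. Equation \eqref{w1} then holds for constant $\psi$, so it suffices to take $\psi=A\xi$ with $\xi\in\cH^3$. Equations \eqref{w1}--\eqref{w2} become
\begin{equation}\label{fp}
(BU)'+U=\mathcal F(U),\qquad (BU)(0)=0,
\end{equation}
where
\begin{align*}
(\mathcal F(U),\Xi)_V={}&(U,\Xi)_V-\langle e,A\xi\rangle-\big(\M(\vp)\nabla\mu-\M(\tilde\vp)\nabla\tilde\mu,\nabla A\xi\big)\\
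&-a_\vp(\ub,\vb)-b(\ub,\vp,A\xi)+b(\vb,\vp,\mu).
\end{align*}
By \eqref{res}, $\|\mathcal F(0)\|_V\le Ce^{-ct^{-1/4}}$.

Let $U_i=(\phi_i,\ub_i)$ satisfy $\|\phi_i\|_*\le\delta$, and put $\vp_i=\tilde\vp+\phi_i$. With $\mathcal L$ and $\mathcal R$ from \eqref{L}--\eqref{R},
$$\mathcal F(U_1)-\mathcal F(U_2)=(\mathrm{Id}-\mathcal L)(U_1-U_2)+\mathcal R .$$
By \eqref{app}, $|\vp_1-s_0|\le L_0\delta$, and hence $|\M(\vp_1)-1|\le2\eta$. So \eqref{aa} and \eqref{b1} give $\|\mathrm{Id}-\mathcal L\|\le C_0(\eta+\delta)$, with $C_0$ independent of $\eta$, $\delta$ and $\M$. Moreover, $\|\nabla\mu_2\|\le C(t^{-3/8}+\|U_2\|_V)$. Estimating $\mathcal R$ by \eqref{aa}, \eqref{b1}, \eqref{BU} and \eqref{g}, we obtain
\begin{align}
\|\mathcal F(U_1)-\mathcal F(U_2)\|_V\le{}&C_0(\eta+\delta)\|U_1-U_2\|_V+\|B(U_1-U_2)\|_V\nonumber\\
&+C_1\big(t^{-3/8}+\|U_2\|_V\big)\|\phi_1-\phi_2\|_* .\label{lip}
\end{align}
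The constant $C_1$ depends on $\M'$ and may be large.

\textbf{Step 3. Contraction in a weighted space.}
For $n\ge1$ and small $T_*\le\min\{T,T_0\}$, put $\wn{Y}=\|t^{-n}Y\|_{L^4(0,T_*;V)}$. We use the same notation for scalar functions. Let $U=(\phi,\ub)=\mathcal SY$ be the solution of \eqref{lin}. We have
$$t^{-4n}=T_*^{-4n}+4n\int_t^{T_*}s^{-4n-1}ds .$$
So Lemma \ref{MR} on the intervals $(0,s)$ and Fubini's theorem give $\wn U\le c_4\wn Y$, with no dependence on $n$. By Hardy's inequality,
$$\wn{t^{-1}BU}\le n^{-1}\wn{(BU)'}\le(1+c_4)\,n^{-1}\wn Y .$$
By \eqref{i4} and \eqref{BU}, $t^{-3/8}\|\phi\|_*\le C\|t^{-1}BU\|_V^{3/8}\|U\|_V^{5/8}$. Using H\"older's inequality, and also \eqref{i3} on $(0,t)$, we conclude that
\begin{equation}\label{gain}
\wn{\,t^{-3/8}\|\phi\|_*}\le Cn^{-3/8}\wn Y,\qquad \|\phi(t)\|_*\le Ct^n\wn Y ,
\end{equation}
with $C$ independent of $n$ and $T_*$.

Consider the map $Y\mapsto\mathcal F(\mathcal SY)$ on the ball $\wn Y\le1$. For small $T_*$, \eqref{gain} gives $\|\phi\|_*\le\delta$, so \eqref{lip} applies. The Lipschitz constant of the map is then at most
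$$c_4C_0(\eta+\delta)+CC_1n^{-3/8}+CC_1T_*^n+CT_* .$$
We fix $\eta$ and $\delta$ so that the first term is at most $1/6$. This choice does not depend on $\M$ or $T$. Next we fix $n$ so that the second term is at most $1/6$. Finally we take $T_*$ so small that the remaining terms add up to at most $1/6$ and that $\wn{\mathcal F(0)}\le1/2$. The latter is possible because $\mathcal F(0)$ vanishes to infinite order at $t=0$. The map is then a contraction of the ball, and its fixed point gives a solution of \eqref{fp}.

\textbf{Step 4. Conclusion.}
Starting from $\Phi^+$ and $\Phi^-$, we obtain two weak solutions $(\ub^\pm,\vp^\pm)$ on a common interval $(0,T_*)$, both with the data $(\mathbf 0,\vp_0)$. They satisfy $|\vp^\pm-s_0|\le L_0\delta$. Assertions (ii) and (iii) follow from Lemma \ref{EE}, \eqref{app} and $U\in L^4(0,T_*;V)$. By \eqref{sep} and \eqref{gain}, at the times $t_k=\Lambda^{-4k}$ with $k$ large,
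$$\|\vp^+(t_k)-\vp^-(t_k)\|_{L^\infty(\Omega)}\ge\delta\eta^{10}-Ct_k^n .$$
This proves (i).

If $T_*<T$, continue each solution by a finite energy weak solution that starts from its value at $T_*$; see Remark \ref{rem}. Since \eqref{ee} holds on $[0,T_*]$, the result is a finite energy weak solution on $(0,T)$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Repeat the construction on $(0,T_*)$ with $\Z$ replaced by $\{\mathbf 0\}$. All phase functions in it take values in $s_0+\delta I$, and $f=F'$ is of class $C^2$ there if $\delta$ is small. This gives $\beta\in C^1(I)$ and the chain rule used in Lemma \ref{EE}. It also gives $\|\nabla(f(\vp_1)-f(\vp_2))\|\le C\|\vp_1-\vp_2\|_*$ in place of \eqref{g}. No other property of $f$ was used.
\end{proof}

\end{document}
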